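\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\tP}{\tilde{\Pi}}
\DeclareMathOperator{\pdet}{pdet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Mismatched Subspace Classifiers: Necessary and Sufficient Conditions for Reliability and the Exact Low-Noise Error Probability}
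\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a Maximum-a-Posteriori classifier that is run with wrong priors and wrong covariance matrices. The signals are zero-mean Gaussian, lie on linear subspaces, and are observed in white Gaussian noise of variance $\sigma^2$. Sokoli\'c, Renna, Calderbank and Rodrigues obtained sufficient conditions for the error probability to vanish as $\sigma\to0$ by expanding an upper bound. We determine the behavior of the error probability itself, for any number of classes and arbitrary true and mismatched covariances. We compute its limit and give a necessary and sufficient condition for the limit to be zero. Under that condition the error probability is asymptotic to $A\sigma^{2d}(\log\sigma^{-2})^{\beta}$, and we give $A$, $d$ and $\beta$ explicitly. The result exhibits reliable models that the earlier conditions miss, logarithmic factors, and exponents that depend on the covariance eigenvalues. We also determine every pairwise error probability up to absolute constant factors, at all noise levels and in all dimensions.
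\end{abstract}

\begin{IEEEkeywords}
Classification, mismatch, linear subspace, error floor, diversity order, Gaussian quadratic form.
\end{IEEEkeywords}

\section{Introduction}

Many classification tasks, such as face recognition and motion segmentation, involve classes that lie close to low-dimensional subspaces. A standard model takes each class to be Gaussian with a low-rank covariance matrix. Since the covariances must be learned, the classifier works with parameters that differ from the true ones.

Sokoli\'c, Renna, Calderbank and Rodrigues \cite{SRCR} analyzed this situation through a Chernoff-type upper bound. Their main result \cite[Theorem 2]{SRCR} gives geometric conditions under which the bound decays as a power of the noise variance. It gives no information on the error probability when the conditions fail, and only a lower bound on the decay exponent when they hold. This leaves the following question:

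\vspace{0.1cm}
\emph{Exactly which mismatched classifiers are reliable in the low-noise regime, and exactly how fast does their error probability decay?}
\vspace{0.1cm}

We answer both parts for the full model of \cite{SRCR}. The contributions are the following.
\begin{itemize}
\item We replace the upper bound of \cite{SRCR} by a two-sided estimate. Each pairwise error probability lies between $1/\sqrt{\pi\ee}$ and $4$ times an explicit quantity, for all parameters and noise levels. The first constant is optimal (Theorem~\ref{th:bound}).
\item We compute the error floor and characterize the models for which it is zero (Theorem~\ref{th:floor}).
\item For every model without a floor we find the leading term of the multi-class error probability, including its constant (Theorem~\ref{th:main}). This is the main result.
\item We deduce the exact decay rate of the matched classifier and the sharp threshold for the rotation of the subspaces that can be tolerated.
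\end{itemize}

\subsection{Related Work}

For matched classifiers, low-noise expansions of the Bhattacharyya bound are given in \cite{Reboredo,Nokleby,Huang}. Vil\`a-Insa and Riba \cite{Vila} show, in a complex Gaussian model, that the matched classifier is reliable if and only if the class subspaces are distinct. Their proof rescales the noise directions and applies dominated convergence, and we use the same device. Brehler and Varanasi \cite{Brehler} obtain asymptotically tight pairwise error probabilities for quadratic receivers in Rayleigh fading. For mismatched subspace classifiers, the strongest result known to us is that of \cite{SRCR}.

Saddlepoint approximations to tail probabilities are classical. The version that we use, in which the pole of the inversion integral is included in the saddlepoint equation, appears in \cite{Helstrom}; see \cite{Kuonen,Butler} for Gaussian quadratic forms. What Theorem~\ref{th:bound} adds is a guarantee with absolute constants. Its lower bound adapts to chi-square variables the contour argument that Tang \cite{Tang} devised for sums of exponential variables. The case of a single form in Lemma~\ref{lem:tail} is a variant of Zolotarev's tail asymptotics for weighted chi-square sums \cite{Zolotarev}.

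\subsection{Organization}

Section~\ref{sec:problem} describes the model and the geometrical quantities. Section~\ref{sec:results} states and discusses the results. Section~\ref{sec:examples} works out three examples, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\subsection{Notation}

We write $X^{+}$ for the pseudo-inverse of $X$, $|X|$ for its determinant, and $\pdet X$ for the product of its nonzero eigenvalues. Empty products equal $1$. If $B$ is an orthonormal basis of a subspace $\cM$, then $|X|_{\cM}=|B^TXB|$, and $\Pi_{\cM}=BB^T$ is the projector onto $\cM$. The standard basis vectors are $e_k$. The symbols $g,g_k$ denote independent standard Gaussian vectors or scalars. We write $f\sim h$ if $f/h\to1$. Throughout,
\[
\eps=\sigma^2,\qquad L=\log(1/\sigma^2).
\]

\section{Problem Statement}\label{sec:problem}

There are $C\ge2$ classes with priors $p_i>0$. Under class $i$, whose law is denoted by $\PP_i$, we observe
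\[
y=x+\sigma g\in\R^N,\qquad x\sim\mathcal N(0,\Sigma_i),
\]
with $x$ and $g$ independent. The Mismatched Maximum-a-Posteriori (MMAP) classifier uses priors $\tilde p_i>0$ and covariances $\tS_i\succeq0$. It outputs the class that maximizes $\tilde p_i$ times the $\mathcal N(0,\tS_i+\eps I)$ density at $y$. It therefore prefers $i$ to $j$ when
\begin{equation}\label{eq:T}
T_{ij}=y^T\big[(\tS_j+\eps I)^{-1}-(\tS_i+\eps I)^{-1}\big]y+t_{ij}
\end{equation}
is positive, where
\[
t_{ij}=\log\frac{\tilde p_i^2\,|\tS_j+\eps I|}{\tilde p_j^2\,|\tS_i+\eps I|}.
\]
We assume only that no two classes have identical parameters $(\tilde p_i,\tS_i)$, since the rule cannot distinguish such classes at all. Ties then have probability zero, and the error probability is
\begin{equation}\label{eq:Pe}
P(e)=\sum_i p_i\,\PP_i\Big(\min_{j\ne i}T_{ij}\le0\Big).
\end{equation}
The classifier is \emph{reliable} if $P(e)\to0$ as $\sigma\to0$.

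\subsection{Geometrical Description of the Signals}

The images of $\Sigma_i$ and $\tS_i$ are $\cU_i$ and $\tilde\cU_i$. Their dimensions are $r_i$ and $\tilde r_i$, and their projectors are $\Pi_i$ and $\tP_i$. The matrix $U_i$ is an orthonormal basis of $\cU_i$.

\subsubsection{Quantities that compare two mismatched models}
Put
\[
\Delta_{ij}=\tilde r_j-\tilde r_i,\qquad
c^0_{ij}=\log\frac{\tilde p_i^2\pdet\tS_j}{\tilde p_j^2\pdet\tS_i}.
\]
Call the pair $(i,j)$ \emph{balanced} if $\tilde\cU_i=\tilde\cU_j$ and $c^0_{ij}=0$. For a pair that is not balanced, define
\begin{equation}\label{eq:D}
D_{ij}=\tP_i-\tP_j,\quad F_{ij}=\tS_j^+-\tS_i^+,\quad c_{ij}=c_{ij}^0 .
\end{equation}
For a balanced pair the leading terms of $T_{ij}$ cancel, and we define instead
\begin{equation}\label{eq:Dbal}
\begin{gathered}
D_{ij}=\tS_j^+-\tS_i^+,\qquad F_{ij}=(\tS_i^+)^2-(\tS_j^+)^2,\\
c_{ij}=\tr D_{ij}.
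\end{gathered}
\end{equation}
Each of $\Delta_{ij},D_{ij},F_{ij},c_{ij}$ changes sign when $i$ and $j$ are exchanged. Moreover, $D_{ij}$ and $c_{ij}$ are never both zero.

\subsubsection{Quantities that compare the true and mismatched models}
Call the ordered pair $(i,j)$ \emph{admissible} if one of the following holds:
\begin{align}
&U_i^TD_{ij}U_i\succeq0\ \text{ and }\ U_i^TD_{ij}U_i\neq0;\label{eq:R1}\\
&D_{ij}U_i=0\ \text{ and }\ \Delta_{ij}>0.\label{eq:R2}
\end{align}
For an admissible pair,
\[
\cW_{ij}=\{x\in\cU_i:\ x^TD_{ij}x=0\}
\]
is a subspace. It consists of the signals of class $i$ on which the leading term of $T_{ij}$ is undecided. Let $\cV_{ij}$ be its orthogonal complement in $\cU_i$, and let $s_{ij}=\dim\cV_{ij}$. We omit the subscripts $ij$ when the pair is clear. Every $z\in\R^N$ decomposes as
\begin{equation}\label{eq:split}
z=v+w+n,\qquad v\in\cV,\ w\in\cW,\ n\in\cU_i^\perp.
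\end{equation}
We also put
\[
H=I-\Pi_i+\Pi_{\cW}\Sigma_i^+\Pi_{\cW},\qquad Q=D+\Pi_{\cW}F\Pi_{\cW}.
\]

\subsubsection{Quantities for a competitor of larger rank}
If the pair is admissible, $D\cW=\{0\}$ and $\Delta>0$, define
\begin{equation}\label{eq:alpha}
\begin{gathered}
\alpha=\sup\{a>0:\ H+aQ\succ0\},\qquad G=H+\alpha Q,\\
\cM=\ker G,\qquad m=\dim\cM.
\end{gathered}
\end{equation}
Lemma~\ref{lem:alpha} shows that $0<\alpha<\infty$ and $m\geq1$. Thus $\alpha$ is a generalized eigenvalue and $m$ is its multiplicity.

\section{Conditions for Reliable Classification and Exact Decay Rates}\label{sec:results}

We begin with an estimate that holds at every noise level. Fix $i\ne j$ and let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of
\[
(\Sigma_i+\eps I)\big[(\tS_j+\eps I)^{-1}-(\tS_i+\eps I)^{-1}\big],
\]
which are real. For $a>0$ such that $1+a\lambda_k>0$ for all $k$, put
\[
M(a)=\ee^{-at_{ij}/2}\prod_k(1+a\lambda_k)^{-1/2}.
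\]
This is the pairwise upper bound of \cite[Theorem 1]{SRCR}. If $t_{ij}\ge0$ and all $\lambda_k\ge0$, set $\hat P_{ij}=0$. Otherwise $M(a)/a$ has a unique minimizer $a_*$, and we set
\[
\hat P_{ij}=M(a_*)\bigg[1+\frac12\sum_k\Big(\frac{a_*\lambda_k}{1+a_*\lambda_k}\Big)^2\bigg]^{-1/2}.
\]

\begin{theorem}\label{th:bound}
For every model and every $\sigma>0$,
\begin{equation}\label{eq:twosided}
\frac{\hat P_{ij}}{\sqrt{\pi\ee}}\le\PP_i(T_{ij}\le0)\le4\hat P_{ij}.
\end{equation}
Consequently,
\[
\frac1{\sqrt{\pi\ee}}\sum_ip_i\max_{j\ne i}\hat P_{ij}\le P(e)\le4\sum_ip_i\sum_{j\ne i}\hat P_{ij}.
\]
The constant $1/\sqrt{\pi\ee}$ in \eqref{eq:twosided} cannot be increased.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:bound}.
\end{IEEEproof}

We have not determined the optimal upper constant in \eqref{eq:twosided}; it lies between $1$ and $4$. The remaining results do not use Theorem~\ref{th:bound} and involve no loss in the constants.

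To describe the error floor, define $\Psi_{ij}(x,g)$ by the first line that applies:
\begin{equation}\label{eq:Psi}
\Psi_{ij}=\begin{cases}
x^TDx,&U_i^TDU_i\ne0,\\
x^TDg,&DU_i\ne0,\\
\Delta,&\Delta\ne0,\\
g^TDg+x^TFx+c,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{th:floor}
For every model,
\begin{equation}\label{eq:floor}
\lim_{\sigma\to0}P(e)=\sum_ip_i\,\PP_i\Big(\min_{j\ne i}\Psi_{ij}(x,g)<0\Big).
\end{equation}
The classifier is reliable if and only if every ordered pair $(i,j)$, $i\ne j$, is admissible.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:floor}.
\end{IEEEproof}

Suppose now that the classifier is reliable. Table~\ref{tab:types} assigns to each ordered pair a type and two exponents $d_{ij},\beta_{ij}$. For types 1--3 it also assigns a polynomial $q_{ij}$ in the coordinates \eqref{eq:split}.

\begin{table*}[t]
\caption{The four types of admissible pair}\label{tab:types}
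\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clccl}
Type & Condition & $d_{ij}$ & $\beta_{ij}$ & $q_{ij}(z)$\\\hline
1 & $D\cW\ne\{0\}$ & $s/4$ & $0$ & $v^TDv+2w^TDn$\\
2 & $D\cW=\{0\}$, $\Delta<0$ & $s/2$ & $s/2$ & $v^TDv+\Delta$\\
3 & $D\cW=\{0\}$, $\Delta=0$ & $s/2$ & $0$ & $z^TQz+c$\\
4 & $D\cW=\{0\}$, $\Delta>0$ & $(s+\alpha\Delta)/2$ & $m/2-1$ & not needed
\end{tabular}
\end{table*}

Put
\begin{equation}\label{eq:dbeta}
d=\min_{i\ne j}d_{ij},\qquad\beta=\max\{\beta_{ij}:d_{ij}=d\},
\end{equation}
and call $(i,j)$ \emph{dominant} if $(d_{ij},\beta_{ij})=(d,\beta)$. For fixed $i$, dominant pairs with the same $\cW_{ij}$ have the same type. Indeed, $s=0$ forces type 4, and for a given $s\geq1$ the four rows of the table give different exponents.

Partition the indices $j$ for which $(i,j)$ is dominant into \emph{clusters}. Two indices belong to the same cluster if they have the same $\cW_{ij}$ and, in the case of type 4, the same $\cM_{ij}$. The matrix $H$ is common to a cluster.

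Let $\gamma_i=(2\pi)^{-N/2}(\pdet\Sigma_i)^{-1/2}$. For a cluster $J$ of type 1, 2 or 3, put
\begin{equation}\label{eq:A123}
A_{iJ}=\gamma_i\int_{\R^N}\one\Big\{\min_{j\in J}q_{ij}(z)<0\Big\}\ee^{-z^THz/2}\,dz.
\end{equation}
For a cluster of type 4, the number $\rho=\alpha_{ij}\Delta_{ij}=2d_{ij}-s_{ij}$ does not depend on $j\in J$. With $h_{ij}(z)=z^TG_{ij}z+\alpha_{ij}c_{ij}$, put
\begin{equation}\label{eq:A4}
A_{iJ}=\frac{2\pi^{m/2}\rho^{m/2-1}\gamma_i}{\Gamma(m/2)\,|H|_{\cM}^{1/2}}\int_{\cM^\perp}\max_{j\in J}\ee^{-h_{ij}(z)/2}\,dz.
\end{equation}

\begin{theorem}\label{th:main}
If the classifier is reliable, then $d>0$ and
\begin{equation}\label{eq:main}
P(e)\sim A\,(\sigma^2)^{d}\Big(\log\frac1{\sigma^2}\Big)^{\beta},\qquad\sigma\to0,
\end{equation}
where $d$ and $\beta$ are given by \eqref{eq:dbeta} and
\[
A=\sum_ip_i\sum_JA_{iJ}\in(0,\infty).
\]
The inner sum runs over the clusters of class $i$.
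\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Theorems~\ref{th:floor} and~\ref{th:main} together give the leading term of $P(e)$ for every model. We note the following.
\begin{itemize}
\item The sufficient conditions of \cite{SRCR} hold exactly when every pair is admissible, not balanced, and of type 2, 3 or 4. In that case $s_{ij}$ is the dimension denoted there by $s^V_{ij}$ (Appendix~\ref{app:compare}). The reliable models that those conditions miss are therefore those with a pair of type 1 or a balanced pair.

\item Type 1 lies on the boundary of the reliable region. Here the noise perturbs the signals in $\cW$ to first order, and the exponent is halved from $s/2$ to $s/4$.

\item The exponent obtained in \cite{SRCR} is $(s+a\Delta)/2$, where $a>0$ is a sufficiently small free parameter. It is the true pairwise exponent when $\Delta=0$, which confirms the simulations reported there. When $\Delta<0$ the true exponent is its limit as $a\to0$, and there is a logarithmic factor. When $\Delta>0$ the true exponent is obtained at $a=\alpha$.

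\item Errors toward different clusters are asymptotically disjoint, whereas errors within a cluster can overlap. This is why a minimum or maximum appears in \eqref{eq:A123} and \eqref{eq:A4}. For a single competitor of type 4, the constant reduces to
\[
\frac{(\rho/2)^{m/2-1}\ee^{-\alpha c/2}}{\Gamma(m/2)\big(\pdet\Sigma_i\cdot|H|_{\cM}\cdot\pdet G\big)^{1/2}}.
\]

\item The classifier may also use a wrong noise variance $\theta_0\sigma^2$, with $\theta_0>0$ fixed. Lemma~\ref{lem:normal} then holds after replacing $(D,c)$ by $(D/\theta_0,\,c-\Delta\log\theta_0)$ in \eqref{eq:D} and $(F,c)$ by $(\theta_0F,\theta_0c)$ in \eqref{eq:Dbal}. The proofs of Theorems~\ref{th:floor} and~\ref{th:main} apply unchanged. Reliability does not depend on $\theta_0$, but $\alpha$ can.
\end{itemize}

Theorem~\ref{th:main} also sharpens the analysis of the matched classifier.

\begin{corollary}\label{cor:matched}
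Let $\tS_i=\Sigma_i$ and $\tilde p_i=p_i$ for all $i$, and let the subspaces $\cU_i$ be distinct. Then \eqref{eq:main} holds with
\[
d=\tfrac12\min_{i\ne j}\big[\max(r_i,r_j)-\dim(\cU_i\cap\cU_j)\big].
\]
Moreover, $\beta=d$ if the minimum is attained by a pair with $r_i\ne r_j$, and $\beta=0$ otherwise.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

The Bhattacharyya bound gives the pairwise exponent $[r_i+r_j-2\dim(\cU_i\cap\cU_j)]/4$ \cite{Reboredo}. The true exponent exceeds this by $|r_i-r_j|/4$.

\begin{corollary}\label{cor:rot}
Let $C=2$ and $r_1,r_2\geq1$, and let $\theta>0$ be the smallest principal angle between $\cU_1$ and $\cU_2$. Fix $\phi_1,\phi_2\in[0,\pi/2]$. Let $\tS_k=R_k\Sigma_kR_k^T$, where $R_k$ is orthogonal and $\|I-R_k\|_2\le2\sin(\phi_k/2)$. If $\phi_1+\phi_2<\theta$, every such classifier is reliable. If $\phi_1+\phi_2>\theta$, some such classifier has an error floor.
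\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

The condition in \cite[Example 3]{SRCR} is $\|I-R_1\|_2+\|I-R_2\|_2<1-\cos\theta$. For small $\theta$ it tolerates rotations of order $\theta^2$, while the true threshold is of order $\theta$.

\section{Examples}\label{sec:examples}

In the following examples all true and mismatched priors equal $1/C$.

\begin{example}[Halved exponent]
Let $N=3$, $\tS_1=\diag(1,0,1)$ and $\Sigma_2=\tS_2=\diag(0,1,0)$. Let $\Sigma_1$ be the projector onto the span of $e_1+e_2$ and $e_3$. Then $D_{12}=\diag(1,-1,1)$ and $\cW_{12}$ is spanned by $e_1+e_2$. So $(1,2)$ has type 1 with $s=1$, and the conditions of \cite{SRCR} fail. The pair $(2,1)$ has type 4 with $d_{21}>1/2$. In scalar coordinates $q_{12}=v^2+2wn$, and \eqref{eq:A123} gives
\[
P(e)\sim\frac{\Gamma(3/4)^2}{\sqrt2\,\pi^{3/2}}\,\sigma^{1/2}.
\]
\end{example}

\begin{example}[Correct subspaces, one wrong eigenvalue]
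Let $N=2$, $\Sigma_1=\diag(1,0)$ and $\Sigma_2=\tS_2=I$. Let $\tS_1=\diag(\lambda,0)$ with $0<\lambda<1/2$. The pair $(2,1)$ has type 2 with $d_{21}=1/2$. The pair $(1,2)$ has type 4 with $s=0$, $H=I$ and $Q=\diag(1-1/\lambda,-1)$. Hence $\alpha=\lambda/(1-\lambda)<1$ and $m=1$, and
\[
P(e)\sim\frac{\lambda^{\alpha/2}}{\sqrt{2\pi\alpha(1-\alpha)}}\,\frac{\sigma^{\alpha}}{\sqrt{\log(1/\sigma^2)}}.
\]
The exponent $d=\alpha/2$ takes every value in $(0,1/2)$ as $\lambda$ varies. The exponent guaranteed by \cite{SRCR} is below $\lambda/4$, which is less than half the true one.
\end{example}

\begin{example}[Diagonal loading]
Let $N=C$, $\Sigma_i=e_ie_i^T$ and $\tS_i=I+\Sigma_i$. All mismatched subspaces equal $\R^N$, so the bound of \cite{SRCR} does not vanish. Every pair is balanced and of type 3, with $\cW=\{0\}$ and $q_{ij}=(z_i^2-z_j^2)/2$. Each class has a single cluster, and
\[
P(e)\sim\sqrt{2/\pi}\;\E\Big[\max_{1\le k<C}|g_k|\Big]\,\sigma.
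\]
The constant grows like $\sqrt{\log C}$. The union bound gives $2(C-1)/\pi$, even if the exact pairwise probabilities are used.
\end{example}

\section{Conclusion}\label{sec:conclusion}

For zero-mean Gaussian classes, the low-noise behavior of the MMAP classifier is governed by how the forms $D_{ij}$ act on the true subspaces. Either some pair is not admissible and there is an explicit error floor, or the error probability has the explicit leading term \eqref{eq:main}. That expansion concerns a fixed model and is not uniform near the boundaries between types. There the two-sided estimate of Theorem~\ref{th:bound} still applies. We have not treated classes with nonzero means or non-Gaussian signals.

\appendices
\section{Preliminaries}

The symbols $K$ and $\eta$ denote positive constants that may depend on the model but not on $\sigma$. They may change from line to line.

\begin{lemma}\label{lem:normal}
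Put $S_{ij}=T_{ij}/\eps$ if the pair is balanced and $S_{ij}=T_{ij}$ otherwise. Then, uniformly in $y$,
\[
S_{ij}=\frac{y^TDy}{\eps}+y^TFy+\Delta L+c+O\big(\eps(1+\|y\|^2)\big).
\]
\end{lemma}
\begin{IEEEproof}
Substitute in \eqref{eq:T} the expansions
\begin{align*}
(\tS+\eps I)^{-1}&=\frac{I-\tP}{\eps}+\tS^+-\eps(\tS^+)^2+O(\eps^2),\\
\log|\tS+\eps I|&=(\tilde r-N)L+\log\pdet\tS\\
&\quad+\eps\tr\tS^++O(\eps^2).
\end{align*}
\end{IEEEproof}

\begin{lemma}\label{lem:alpha}
Suppose that $(i,j)$ and $(j,i)$ are admissible, $D_{ij}\cW_{ij}=\{0\}$ and $\Delta_{ij}\ge0$. Then $Q_{ij}$ has a negative eigenvalue. If $\Delta_{ij}>0$, then $0<\alpha<\infty$, $G\succeq0$, $m\ge1$, and $H$ is positive definite on $\cM$.
\end{lemma}
\begin{IEEEproof}
Since $\Delta_{ji}\le0$, the pair $(j,i)$ satisfies \eqref{eq:R1}. Hence $D=-D_{ji}$ has an eigenvector $z$ with a negative eigenvalue. This vector is orthogonal to $\ker D\supseteq\cW$, so $z^TQz=z^TDz<0$. This proves the first claim and shows that $\alpha<\infty$.

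The matrix $H\succeq0$ has kernel $\cV$, and the form $Q$ is positive definite on $\cV$. By compactness of the unit sphere, $H+aQ\succ0$ for small $a>0$. Thus $\alpha>0$, and $G$ is positive semidefinite and singular. If $z\in\cM$ and $z^THz=0$, then $z\in\cV$ and $z^TQz=0$, so $z=0$.
\end{IEEEproof}

\begin{lemma}\label{lem:tail}
Let $H\succeq0$. Let $G_j\succeq0$ be finitely many matrices with the same kernel $\cM$, of dimension $m$, and suppose that $H$ is positive definite on $\cM$. For real numbers $k_j$ put $h(z)=\min_j(z^TG_jz+k_j)$ and
\[
I(\xi)=\int_{\R^N}\one\{z^THz\ge\xi+h(z)\}\,\ee^{-z^THz/2}\,dz.
\]
If $m\ge1$, then as $\xi\to\infty$,
\[
I(\xi)\sim\frac{2\pi^{m/2}\,\xi^{m/2-1}\ee^{-\xi/2}}{\Gamma(m/2)\,|H|_{\cM}^{1/2}}\int_{\cM^\perp}\ee^{-h(\zeta)/2}\,d\zeta.
\]
If $m=0$, then $I(\xi)=O(\ee^{-(1+\delta)\xi/2})$ for some $\delta>0$.
\end{lemma}
\begin{IEEEproof}
Let $m=0$, so that $h(z)\ge\eta\|z\|^2-K$. Bound the indicator by $\exp\{\frac{1+\delta}2(z^THz-\xi-h(z))\}$. The resulting integral converges when $\delta$ is small.

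Let $m\ge1$, and choose a basis $B$ of $\cM$ with $B^THB=I$. For $\zeta\in\cM^\perp$, let $\zeta'=\zeta-BB^TH\zeta$, and write $z=Bu+\zeta'$ with $u\in\R^m$. Then
\[
z^THz=\|u\|^2+\zeta'^TH\zeta',\qquad h(z)=h(\zeta),
\]
and $dz=|H|_{\cM}^{-1/2}\,du\,d\zeta$. With $k(\zeta)=h(\zeta)-\zeta'^TH\zeta'$, we obtain
\[
I(\xi)=|H|_{\cM}^{-1/2}\int_{\cM^\perp}\ee^{-\zeta'^TH\zeta'/2}\,\chi\big(\xi+k(\zeta)\big)\,d\zeta,
\]
where
\[
\chi(t)=\int_{\|u\|^2\ge t}\ee^{-\|u\|^2/2}du\sim\frac{2\pi^{m/2}}{\Gamma(m/2)}\,t^{m/2-1}\ee^{-t/2}
\]
as $t\to\infty$.

For all real $t$ we have $\chi(t)\le K(1+|t|)^{m/2-1}\ee^{-t/2}$. For all real $a$ we have
\[
(1+|\xi+k|)^a\le(1+|\xi|)^a(1+|k|)^{|a|}.
\]
So for $\xi\ge1$, the integrand divided by $\xi^{m/2-1}\ee^{-\xi/2}$ is at most $K(1+|k(\zeta)|)^{|m/2-1|}\ee^{-h(\zeta)/2}$. This is integrable, because $h(\zeta)\ge\eta\|\zeta\|^2-K$ on $\cM^\perp$. Dominated convergence completes the proof.
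\end{IEEEproof}

\section{Proof of Theorem~\ref{th:bound}}\label{app:bound}

We reduce the theorem to two bounds on the density at the mean of
\begin{equation}\label{eq:Y}
Y=\frac12\sum_{k=1}^{\ell}b_k(g_k^2-1),\qquad\ell\ge3,\quad b_k\ne0.
\end{equation}
Here $\Var Y=\frac12\sum b_k^2$. The characteristic function of $Y$ has modulus $\prod_k(1+b_k^2t^2)^{-1/4}$, which is integrable. So $Y$ has a continuous density $f$.

\begin{lemma}\label{lem:lower}
For all weights, $f(0)\sqrt{\Var Y}\ge1/\sqrt{\pi\ee}$.
\end{lemma}
\begin{IEEEproof}
We follow the method of \cite{Tang}. By scaling and a change of sign, assume that $\sum b_k^2=1$ and $\bar b=\sum b_k\ge0$. Let $\ell_+$ and $\ell_-$ be the numbers of positive and negative weights. In this proof $z=x+\ii y$ is a complex number with $y>0$. Put
\[
\kappa(z)=-\sum_k\big[\log(1-b_kz)+b_kz\big],
\]
with the principal logarithm. Fourier inversion gives
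\[
f(0)=\frac1\pi\im\int_0^{\ii\infty}\ee^{\kappa(z)/2}\,dz.
\]

\emph{The contour.} We have $\im\kappa=\sum_k(\varphi_k-b_ky)$, where $\varphi_k=-\arg(1-b_kz)$. For fixed $y$, each $\varphi_k$ has a positive derivative in $x$, and $\sum\varphi_k$ ranges over $(-\pi\ell_-,\pi\ell_+)$. Hence $\im\kappa=0$ defines a smooth curve $z(y)=x(y)+\ii y$ for $0<y<y_*$. Here $y_*=\pi\ell_+/\bar b\ge\pi$, and $y_*=\infty$ if $\bar b=0$.

For $y<\pi$, the $k$th summand of $\im\kappa$ vanishes at $x=y\,\psi(b_ky)$, where $\psi(t)=1/t-\cot t$ is odd and increasing on $(-\pi,\pi)$. The root $x(y)$ lies between the smallest and the largest of these points. Since $|b_k|\le1$,
\begin{equation}\label{eq:xbound}
|x(y)|\le1-y\cot y,\qquad0<y<\pi.
\end{equation}
In particular, $z(y)\to0$ as $y\to0$.

As $y\to y_*$ we have $|z(y)|\to\infty$, and $x(y)\to+\infty$ if $\bar b>0$. So $\bar b\operatorname{Re}z\ge0$ on the circular arc from $\ii|z(y)|$ to $z(y)$, and $|\ee^{\kappa/2}|=O(|z|^{-3/2})$ there. Cauchy's theorem now gives
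\begin{equation}\label{eq:path}
f(0)=\frac1\pi\int_0^{y_*}\ee^{\kappa(z(y))/2}\,dy,
\end{equation}
and the integrand is positive.

\emph{The comparison.} We have
\[
\kappa'(z)=z\sum_k\frac{b_k^2}{1-b_kz},\qquad
\im\kappa'(z)=y\sum_k\frac{b_k^2}{|1-b_kz|^2}.
\]
Cauchy--Schwarz gives $|\kappa'|^2\le|z|^2\im\kappa'/y$. Along the curve $\kappa'(z)(x'(y)+\ii)$ is real, so it equals $-|\kappa'|^2/\im\kappa'$. Using \eqref{eq:xbound}, for $y<\pi$ we get
\[
-\frac{d}{dy}\kappa(z(y))\le\frac{(1-y\cot y)^2+y^2}{y}=\Phi'(y),
\]
where $\Phi(y)=1-y\cot y+\log(y/\sin y)$. Therefore $\kappa(z(y))\ge-\Phi(y)$.

Finally, evaluate Hankel's integral $1/\Gamma(\frac12)=\frac1{2\pi\ii}\int\ee^\zeta\zeta^{-1/2}d\zeta$ along $\zeta=(y\cot y+\ii y)/2$, $|y|<\pi$. On this path the integrand equals $\sqrt{2\ee}\,\ee^{-\Phi(y)/2}$, so
\[
\frac1\pi\int_0^\pi\ee^{-\Phi(y)/2}dy=\sqrt{\frac2{\pi\ee}}.
\]
Since $\Var Y=1/2$, the lemma follows from \eqref{eq:path}.
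\end{IEEEproof}

\begin{lemma}\label{lem:upper}
If $b_1=b_2=1$ and $b_k<1$ for $k\ge3$, then $f(0)\sqrt{\Var Y}\le4$.
\end{lemma}
\begin{IEEEproof}
We use Pr\'ekopa's theorem \cite{Prekopa}: integrating a log-concave function over some of its variables gives a log-concave function.

Write $Y=Z+Z_+-Z_--\mu$. Here $Z=(g_1^2+g_2^2)/2$ is a standard exponential variable and $\mu$ is a constant. The variables $Z_+$ and $Z_-$ are the sums of $|b_k|g_k^2/2$ over the positive and the negative weights with $k\ge3$.

The density of $Z+Z_+$ at $t$ is proportional to
\[
\ee^{-t}\int\one\{Z_+(g)\le t\}\,\ee^{Z_+(g)-\|g\|^2/2}\,dg.
\]
The integrand is log-concave in $(g,t)$, because $Z_+$ is convex and $b_k<1$. So this density is log-concave. Likewise $t\mapsto\PP(Z_-\le t)$ is log-concave. Applying the theorem once more shows that $t\mapsto\PP(Y\ge t)$ is log-concave.

Put $q=\PP(Y\ge0)$. The tangent line to $\log\PP(Y\geq t)$ at $0$ gives $\PP(Y\ge t)\le q\,\ee^{-tf(0)/q}$. As $\E Y=0$,
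\[
\E|Y|=2\int_0^\infty\PP(Y\ge t)\,dt\le\frac{2}{f(0)}.
\]
On the other hand, $|\E\ee^{\ii tY}|\le(1+2t^2\Var Y)^{-1/4}$. Rescaling and integrating by parts, we find
\begin{align*}
\E|Y|&=\frac2\pi\int_0^\infty\frac{1-\E\cos tY}{t^2}\,dt\\
&\ge\frac{\sqrt{2\Var Y}}\pi\int_0^\infty\frac{dt}{(1+t^2)^{5/4}}\ge\frac12\sqrt{\Var Y}.
\end{align*}
The last integral equals $\frac12B(\frac12,\frac34)=1.198\ldots$, where $B$ is the beta function. The two estimates of $\E|Y|$ prove the lemma.
\end{IEEEproof}

We now prove the theorem. Under $\PP_i$, the variable $T_{ij}$ has the law of $\sum\lambda_kg_k^2+t_{ij}$. If $t_{ij}\ge0$ and all $\lambda_k\ge0$, all three terms of \eqref{eq:twosided} vanish. Otherwise $\log(M(a)/a)$ is strictly convex and tends to infinity at both ends of its domain, so $a_*$ exists and is unique. With $b_k=a_*\lambda_k/(1+a_*\lambda_k)<1$, the stationarity equation reads
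\begin{equation}\label{eq:stat}
\frac{a_*t_{ij}}2+\frac12\sum_kb_k+1=0.
\end{equation}

Tilt the law by $\ee^{-a_*T_{ij}/2}/M(a_*)$. This changes the variance of $g_k$ to $1/(1+a_*\lambda_k)$, and so
\[
\PP_i(T_{ij}\le0)=M(a_*)\,\E\big[\ee^X\one\{X\le0\}\big],
\]
where $X=\frac12\sum b_kg_k^2+\frac12a_*t_{ij}$. The expectation is the density at $0$ of $Y=X+Z$, where $Z$ is an independent standard exponential variable.

Suppose that some $\lambda_k\neq0$. By \eqref{eq:stat}, $Y$ has the form \eqref{eq:Y}, with the nonzero $b_k$ and two further weights equal to $1$. Its variance is $1+\frac12\sum_{k\le N}b_k^2$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} then give \eqref{eq:twosided}. If all $\lambda_k=0$, then $\PP_i(T_{ij}\le0)=1$ and $\hat P_{ij}=\ee$, so \eqref{eq:twosided} holds as well. The bounds on $P(e)$ follow from \eqref{eq:Pe}.

For sharpness, take $N=1$ and $\tS_j>\tS_i$. Up to a positive factor, which affects neither side of \eqref{eq:twosided}, $T_{ij}=t-g^2$. The priors $\tilde p_i,\tilde p_j$ can be chosen to give any $t$. As $t\to\infty$, equation \eqref{eq:stat} gives $1-a_*\sim1/t$, and hence $\hat P_{ij}\sim\sqrt{2\ee/t}\,\ee^{-t/2}$. Meanwhile $\PP(g^2\ge t)\sim\sqrt{2/(\pi t)}\,\ee^{-t/2}$, so the ratio tends to $1/\sqrt{\pi\ee}$. At $t=0$ we have $a_*=2/3$ and $\hat P_{ij}=1=\PP_i(T_{ij}\le0)$, so the upper constant cannot be less than $1$.

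\section{Proof of Theorem~\ref{th:floor}}\label{app:floor}

Fix $x\in\cU_i$ and $g$, and put $y=x+\sigma g$. Lemma~\ref{lem:normal} gives
\[
S_{ij}=\frac{x^TDx}{\eps}+\frac{2x^TDg}{\sigma}+\Delta L+g^TDg+x^TFx+c+o(1).
\]
In the four cases of \eqref{eq:Psi}, the quantities $\eps S_{ij}$, $\sigma S_{ij}/2$, $S_{ij}/L$ and $S_{ij}$, respectively, converge to $\Psi_{ij}$. In each case $\Psi_{ij}$ is a nonzero polynomial on $\cU_i\times\R^N$; in the last case this holds because $(D,c)\ne(0,0)$. Hence $\Psi_{ij}\ne0$ almost surely, and bounded convergence gives \eqref{eq:floor}.

The law of $(x,g)$ has full support in $\cU_i\times\R^N$. So the limit is zero if and only if every $\Psi_{ij}$ is nonnegative on that space. In the first case of \eqref{eq:Psi}, nonnegativity is equivalent to \eqref{eq:R1}. In the second case it is impossible, since $\Psi_{ij}$ is odd in $g$. In the third case it is equivalent to \eqref{eq:R2}. An admissible pair always falls under the first or the third case.

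It remains to show that the fourth case cannot occur when all the $\Psi_{ij}$ are nonnegative. If it occurs for $(i,j)$, then $D_{ij}\succeq0$, $c_{ij}\ge0$ and $\Delta_{ij}=0$. Thus $D_{ji}\preceq0$ and $\Delta_{ji}=0$, so $(j,i)$ satisfies neither \eqref{eq:R1} nor \eqref{eq:R2}. Hence $(j,i)$ also falls under the fourth case, which gives $D_{ji}\succeq0$ and $c_{ji}\ge0$. It follows that $D_{ij}=0$ and $c_{ij}=0$, a contradiction.

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

By Theorem~\ref{th:floor}, all pairs are admissible. Pairs of types 1--3 satisfy \eqref{eq:R1} and so have $s\ge1$. Pairs of type 4 have $\alpha\Delta>0$. Hence $d>0$.

Fix the true class $i$, let $\sigma$ be small, and put $\cE_j=\{S_{ij}\le0\}$. We first show that
\begin{equation}\label{eq:cluster}
\PP_i\Big(\bigcup_{j\in J}\cE_j\Big)\sim A_{iJ}\,\eps^{d_{ij}}L^{\beta_{ij}},\qquad0<A_{iJ}<\infty,
\end{equation}
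for every nonempty set $J$ of competitors that share the type, $\cW_{ij}$ and $d_{ij}$, and, for type 4, $\cM_{ij}$. This covers both clusters and single competitors, whether dominant or not. We then show that different clusters overlap negligibly.

\subsection{Rescaling}

For a competitor $j$ of type 1, 2, 3 or 4, let $\tau$ equal $\sigma^{1/2}$, $\sigma L^{1/2}$, $\sigma$ or $\sigma$, respectively. Write
\begin{equation}\label{eq:coords}
y=\tau v+w+\sigma n,\qquad z=v+w+n,
\end{equation}
with $v,w,n$ as in \eqref{eq:split}. The Jacobian is $\tau^s\sigma^{N-r_i}$, and
\[
y^T(\Sigma_i+\eps I)^{-1}y=\|n\|^2+(\tau v+w)^T(\Sigma_i+\eps I)^{-1}(\tau v+w).
\]
So the density $f_\sigma$ of $z$ satisfies
\begin{align}
f_\sigma(z)&=\tau^s\gamma_i\,\ee^{-z^THz/2+O(\tau(1+\|z\|^2))},\label{eq:dens}\\
f_\sigma(z)&\le K\tau^s\ee^{-\eta(\|w\|^2+\|n\|^2)}.\label{eq:dom}
\end{align}

The form $D$ is positive semidefinite on $\cU_i$ and vanishes on $\cW$. Hence $v^TDw=w^TDw=0$, and Lemma~\ref{lem:normal} becomes
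\begin{equation}\label{eq:scaled}
\begin{split}
\frac{\eps}{\tau^2}S_{ij}={}&v^TDv+\frac{2\sigma}{\tau}v^TDn+\frac{2\sigma}{\tau^2}w^TDn\\
&+\frac{\eps}{\tau^2}\big[n^TDn+y^TFy+\Delta L+c\\
&\qquad\quad+O(\eps(1+\|y\|^2))\big].
\end{split}
\end{equation}
The third term is zero except for type 1, where $\sigma/\tau^2=1$. For all four types, $\sigma/\tau\le1$ and $\eps\Delta L/\tau^2$ is bounded below. The coefficient of $\|v\|^2$ that arises from the terms containing $y$ is $O(\eps)$. Since $v^TDv\ge\eta\|v\|^2$, it follows that
\begin{equation}\label{eq:cone}
\|v\|^2\le K(1+\|w\|^2+\|n\|^2)\quad\text{on }\cE_j.
\end{equation}
Together with \eqref{eq:dom}, this gives
\begin{equation}\label{eq:trunc}
\PP_i(\cE_j,\ \|z\|>L)=O(\ee^{-\eta L^2}),
\end{equation}
which is smaller than every power of $\eps$.

\subsection{Types 1, 2 and 3}

All $j\in J$ share the coordinates \eqref{eq:coords}. The right side of \eqref{eq:scaled} converges pointwise to $q_{ij}(z)$. This is a nonzero polynomial, so its zero set is null. By \eqref{eq:dom} and \eqref{eq:cone}, the function $\tau^{-s}f_\sigma$ is at most $K\ee^{-\eta\|z\|^2}$ on $\bigcup_{j\in J}\cE_j$. Dominated convergence and \eqref{eq:dens} give
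\[
\tau^{-s}\,\PP_i\Big(\bigcup_{j\in J}\cE_j\Big)\to A_{iJ}<\infty.
\]
In each of the three types, $\tau^s=\eps^{d_{ij}}L^{\beta_{ij}}$.

To see that $A_{iJ}>0$, it suffices to find a point where $q_{ij}<0$. For type 1, $D\cW$ is a nonzero subspace of $\cU_i^\perp$, so we can take $v=0$ and $w^TDn<0$. For type 2, take $v=0$. For type 3, $Q$ has a negative eigenvalue by Lemma~\ref{lem:alpha}. This proves \eqref{eq:cluster} for these types.

\subsection{Type 4}

On the ball $\|z\|\le L$ we have $\sigma(1+\|z\|^2)\to0$ uniformly. By \eqref{eq:scaled}, $S_{ij}=z^TQ_{ij}z+\Delta_{ij}L+c_{ij}+o(1)$ there. Using \eqref{eq:dens} and $\alpha_{ij}Q_{ij}=G_{ij}-H$, we obtain, uniformly on the ball,
\begin{align}
\alpha_{ij}S_{ij}&=\rho L+h_{ij}(z)-z^THz+o(1),\label{eq:S4}\\
f_\sigma(z)&=(1+o(1))\,\sigma^s\gamma_i\,\ee^{-z^THz/2}.\label{eq:f4}
\end{align}
Let
\[
\Omega(\xi)=\Big\{z:\ z^THz\ge\xi+\min_{j\in J}h_{ij}(z)\Big\},
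\]
and fix $\delta>0$. For small $\sigma$, within the ball, the event $\bigcup_{j\in J}\cE_j$ contains $\Omega(\rho L+\delta)$ and is contained in $\Omega(\rho L-\delta)$.

If $\xi\ge0$, each $z\in\Omega(\xi)$ satisfies $z^TQ_{ij}z+c_{ij}\le0$ for some $j\in J$, and hence satisfies an inequality of the form \eqref{eq:cone}. So the part of $\Omega(\xi)$ outside the ball contributes $O(\ee^{-\eta L^2})$ to the integral $I(\xi)$ of Lemma~\ref{lem:tail}. The hypotheses of that lemma hold by Lemma~\ref{lem:alpha}.

Apply it with $\xi=\rho L\pm\delta$, and use \eqref{eq:trunc} and \eqref{eq:f4}. All limit points of
\[
\frac{\PP_i(\bigcup_{j\in J}\cE_j)}{\sigma^s\eps^{\rho/2}L^{m/2-1}}
\]
then lie in $[\ee^{-\delta/2}A_{iJ},\,\ee^{\delta/2}A_{iJ}]$. Letting $\delta\to0$ proves \eqref{eq:cluster}.

\subsection{Different Clusters}

Let $j$ and $k$ belong to different clusters of class $i$. We claim that
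\begin{equation}\label{eq:disjoint}
\PP_i(\cE_j\cap\cE_k)=o(\eps^dL^\beta).
\end{equation}
Denote the coordinates \eqref{eq:coords} for the two competitors by $z_j$ and $z_k$. By \eqref{eq:trunc}, we may restrict to $\|z_j\|,\|z_k\|\le L$.

Suppose first that $\cW_{ij}\ne\cW_{ik}$, say $\cW_{ij}\not\subseteq\cW_{ik}$. Choose a unit vector $u\in\cV_{ik}$ that is not orthogonal to $\cW_{ij}$. Computing $u^Ty$ in both coordinate systems gives
\[
\tau_k\,u^Tv_k=\tau_j\,u^Tv_j+u^Tw_j.
\]
Since $\tau_j,\tau_k\le\sigma^{1/2}$, we have $|u^Tw_j|\le2\sigma^{1/2}L$. Thus $z_j$ lies in a slab of the ball, of volume $O(\sigma^{1/2}L^N)$.

On the part of $\cE_j$ inside the ball, the density of $z_j$ is $O(\eps^dL^{N/2})$. For types 1--3 this follows from \eqref{eq:dom}. For type 4 it follows from \eqref{eq:f4}, because \eqref{eq:S4} gives $z^THz\ge\rho L-K$. Hence $\PP_i(\cE_j\cap\cE_k)=O(\eps^{d+1/4}L^{3N/2})$, which implies \eqref{eq:disjoint}.

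Suppose next that $\cW_{ij}=\cW_{ik}$. Then both competitors have type 4. They share $z$, $H$, $\rho$ and $m$, but $\cM_{ij}\ne\cM_{ik}$. Averaging \eqref{eq:S4} for $j$ and $k$ shows that on $\cE_j\cap\cE_k$,
\[
z^THz\ge\rho L-K+\tfrac12z^T(G_{ij}+G_{ik})z.
\]
The kernel of $G_{ij}+G_{ik}$ is $\cM_{ij}\cap\cM_{ik}$. It has dimension $m'<m$, and $H$ is positive definite on it. By \eqref{eq:f4} and Lemma~\ref{lem:tail}, the probability is $O(\eps^dL^{m'/2-1})$ if $m'\ge1$, and $O(\eps^{d+\eta})$ if $m'=0$. This proves \eqref{eq:disjoint}.

By \eqref{eq:cluster} for single competitors, the competitors that are not dominant contribute $o(\eps^dL^\beta)$. By \eqref{eq:cluster}, \eqref{eq:disjoint} and the Bonferroni inequalities,
\[
\PP_i\Big(\bigcup_{j\ne i}\cE_j\Big)=\Big(\sum_JA_{iJ}+o(1)\Big)\eps^dL^\beta.
\]
At least one class has a cluster. Summing over $i$ in \eqref{eq:Pe} proves the theorem.

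\section{Proofs of the Corollaries}\label{app:cor}

\emph{Corollary~\ref{cor:matched}.} For $x\in\cU_i$ we have $x^TDx=\|x\|^2-\|\Pi_jx\|^2$. So \eqref{eq:R1} holds unless $\cU_i\subsetneq\cU_j$, in which case \eqref{eq:R2} holds. Moreover $\cW=\cU_i\cap\cU_j\subseteq\ker D$ and $s=r_i-\dim\cW$.

If $r_i=r_j$, the pair has type 3. If $r_i>r_j$, it has type 2. If $r_i<r_j$, it has type 4, and
\[
H+Q=I-\Pi_j+\Pi_{\cW}\Sigma_j^+\Pi_{\cW}\succeq0
\]
has the nonzero kernel $\cV_{ji}$. The kernel of $H$ is $\cV_{ij}$, and $\cV_{ij}\cap\cV_{ji}=\{0\}$. Hence $H+aQ=(1-a)H+a(H+Q)\succ0$ for $0<a<1$, so $\alpha=1$ and $m=r_j-\dim\cW$. It follows that $d_{ij}=d_{ji}=m/2$ and $\beta_{ij}=m/2-1<\beta_{ji}=m/2$. The corollary now follows from \eqref{eq:dbeta}.

\emph{Corollary~\ref{cor:rot}.} The norm condition says that $R_k$ turns every vector by an angle of at most $\phi_k$. So a nonzero $x\in\cU_1$ makes an angle of at most $\phi_1$ with $\tilde\cU_1$ and of at least $\theta-\phi_2$ with $\tilde\cU_2$. If $\phi_1+\phi_2<\theta$, then $x^T(\tP_1-\tP_2)x>0$, and $(1,2)$ satisfies \eqref{eq:R1}. By symmetry, so does $(2,1)$.

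Now let $\phi_1+\phi_2>\theta$ and, without loss of generality, $\phi_1>0$. Take principal vectors $x_1\in\cU_1$ and $x_2\in\cU_2$ at angle $\theta$. The orthogonal complement of $x_1$ in $\cU_1$ is orthogonal to the plane that they span. Let $R_1$ rotate this plane by $\phi_1$. Let $R_2$ rotate it by $\min(\phi_2,\theta)$, carrying $x_2$ toward $x_1$. Both maps fix the orthogonal complement of the plane.

Then $x_1$ makes the angle $\phi_1$ with $\tilde\cU_1$, and an angle of at most $\max(\theta-\phi_2,0)<\phi_1$ with $\tilde\cU_2$. So $x_1^T(\tP_1-\tP_2)x_1<0$, and $(1,2)$ is not admissible. Theorem~\ref{th:floor} gives an error floor.

\section{Relation to the Conditions of \cite{SRCR}}\label{app:compare}

Let $\Pi'$ and $\Pi''$ project onto the orthogonal complements of $\tilde\cU_i\cap\tilde\cU_j$ in $\tilde\cU_i$ and in $\tilde\cU_j$, respectively. Put $D=\tP_i-\tP_j=\Pi'-\Pi''$. The images of $\Pi'$ and $\Pi''$ intersect trivially, so $\ker D=\ker\Pi'\cap\ker\Pi''$. Put $\cW'=\cU_i\cap\ker\Pi'$.

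The two hypotheses of \cite[Theorem 2]{SRCR} are that $\cW'\subseteq\ker\Pi''$, and that $D$ is positive definite on the orthogonal complement of $\cW'$ in $\cU_i$. That complement has dimension $s^V_{ij}$. If the hypotheses hold, then $U_i^TDU_i\succeq0$ and $\cW=\cW'\subseteq\ker D$.

Conversely, suppose that $U_i^TDU_i\succeq0$ and $D\cW=\{0\}$. For $x\in\cW'$ we have $0\le x^TDx=-\|\Pi''x\|^2$, so $\cW'\subseteq\ker\Pi''$ and $\cW'\subseteq\cW$. Also $\cW\subseteq\cU_i\cap\ker D\subseteq\cW'$. Thus $\cW=\cW'$ and both hypotheses hold.

The further requirement in \cite{SRCR} for a vanishing bound is that $s^V_{ij}>0$ or $\Delta_{ij}>0$. Given the two hypotheses, this says exactly that the pair is admissible and not balanced.

\begin{thebibliography}{99}

\bibitem{SRCR} J. Sokoli\'c, F. Renna, R. Calderbank, and M. R. D. Rodrigues, ``Mismatch in the classification of linear subspaces: Sufficient conditions for reliable classification,'' \emph{IEEE Trans. Signal Process.}, vol. 64, no. 12, 2016, arXiv:1508.01720.

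\bibitem{Reboredo} H. Reboredo, F. Renna, R. Calderbank, and M. R. D. Rodrigues, ``Compressive classification of a mixture of Gaussians: Analysis, designs and geometrical interpretation,'' arXiv:1401.6962, 2014.

\bibitem{Nokleby} M. Nokleby, M. Rodrigues, and R. Calderbank, ``Discrimination on the Grassmann manifold: Fundamental limits of subspace classifiers,'' arXiv:1404.5187, 2014.

\bibitem{Huang} J. Huang, Q. Qiu, and R. Calderbank, ``The role of principal angles in subspace classification,'' arXiv:1507.04230, 2015.

\bibitem{Vila} M. Vil\`a-Insa and J. Riba, ``Singular detection in noncoherent communications,'' arXiv:2410.15887, 2024.

\bibitem{Brehler} M. Brehler and M. K. Varanasi, ``Asymptotic error probability analysis of quadratic receivers in Rayleigh-fading channels with applications to a unified analysis of coherent and noncoherent space-time receivers,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, no. 6, pp. 2383--2399, 2001.

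\bibitem{Helstrom} C. W. Helstrom, ``Approximate evaluation of detection probabilities in radar and optical communications,'' \emph{IEEE Trans. Aerosp. Electron. Syst.}, vol. 14, no. 4, pp. 630--640, 1978.

\bibitem{Kuonen} D. Kuonen, ``Saddlepoint approximations for distributions of quadratic forms in normal variables,'' \emph{Biometrika}, vol. 86, no. 4, pp. 929--935, 1999.

\bibitem{Butler} R. W. Butler and M. S. Paolella, ``Uniform saddlepoint approximations for ratios of quadratic forms,'' \emph{Bernoulli}, vol. 14, no. 1, pp. 140--154, 2008.

\bibitem{Tang} C. Tang, ``Simplex slicing: An asymptotically-sharp lower bound,'' arXiv:2403.13224, 2024.

\bibitem{Zolotarev} V. M. Zolotarev, ``Concerning a certain probability problem,'' \emph{Theory Probab. Appl.}, vol. 6, pp. 201--204, 1961.

\bibitem{Prekopa} A. Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol. 34, pp. 335--343, 1973.

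\end{thebibliography}

\end{document}
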